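\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,mathrsfs,array,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Slowly synchronizing automata and reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For every $n\not\equiv2\pmod 4$ we exhibit an Eulerian automaton with
$n$ states and two letters whose shortest reset words have length
$\lfloor(n^2-5)/2\rfloor$, the value predicted by Martyugin. The same
method shows that three letters generating the full transformation monoid
can have a quadratic reset threshold, and that four such letters exceed
the lower bound known for arbitrary alphabets.
\end{abstract}

\section{Background and overview}
\label{intro}

By an \emph{automaton} we mean a finite set $Q$ of \emph{states} together
with a finite alphabet whose \emph{letters} act as maps $Q\to Q$. Maps are
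written on the right and composed from left to right, so that every word
acts on $Q$ as well. These actions form the \emph{transition monoid}.
A word that acts as a constant map is a \emph{reset word}. An automaton
possessing such a word is \emph{synchronizing}, and its \emph{reset
threshold} is the length of its shortest reset words.

The \v{C}ern\'y conjecture says that the reset threshold of an $n$-state
synchronizing automaton is at most $(n-1)^2$, the value reached by the
automata of~\cite{Ce64}. The general upper bounds in the literature are
cubic; see the surveys~\cite{Sz26,Vo22}. Quadratic upper bounds are
available for many special classes~\cite{Vo25}, but even there the worst
case is seldom known. We deal with lower bounds for two such classes.

An automaton is \emph{Eulerian} if its transition digraph, with one edge
for each state and each letter, is strongly connected and all its
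in-degrees are equal to the number of letters. Kari~\cite{Ka03} proved
that a synchronizing Eulerian automaton has reset threshold at most
$n^2-3n+3$. Szyku\l{}a and Vorel~\cite{SV16} found a series with four
letters and reset threshold $(n^2-3)/2$. For two letters, the best proven
lower bound is $(n^2-3n+4)/2$ for odd $n$, due to Gusev~\cite{Gu13}.
In unpublished work, Martyugin proposed two-letter Eulerian automata and
conjectured that their reset threshold is $(n^2-5)/2$. Exhaustive search
supports this value, which is also conjectured to be the maximum for two
letters~\cite{SV16}. Whether it is attained for all odd $n$ has remained
open~\cite[item~A6]{Vo25}. We prove that it is
(Theorem~\ref{thm:eulerian}).

The second class consists of the automata whose transition monoid is the
\emph{full transformation monoid}, that is, contains all maps $Q\to Q$.
Gonze, Gusev, Gerencs\'er, Jungers and Volkov~\cite{GGGJV} gave the upper
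bound $2n^2-6n+5$ for this class, which Zhu~\cite{Zh24} improved to
$2n^2-7n+7$. Their lower bound is $n(n-1)/2$, and it uses an alphabet
that grows with $n$. The least possible number of letters is three, and
they left open whether three letters allow quadratic growth. We show that
they do, and that four letters suffice to exceed $n(n-1)/2$
(Theorem~\ref{thm:full}). For $n\not\equiv2\pmod4$, our bounds are
$\lfloor(n-1)^2/2\rfloor$ and $\lfloor(n^2-3)/2\rfloor$ respectively.

All our automata are assembled from two reflections of a cycle. For odd
$n$, these are the reflections used in~\cite{SV16}; slowly synchronizing
automata with two involutions and an idempotent letter also occur
in~\cite{CJ19}. Reading a reset word backwards and following intervals of
states goes back to Eppstein~\cite{Ep90}, and backward reading is also the
method of~\cite{SV16}. Bounding a reset threshold from below by lengths of
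paths in a coarser object is the approach of~\cite{AGV10,Gu13}.
Our contribution is to turn a reset word into a walk on a cycle of length
$2n$ that has to visit a sequence of targets, and to estimate the length
of this walk by a telescoping sum. This is done in Section~\ref{walks}.
Section~\ref{series} presents the series, and Section~\ref{experiments}
compares them with published experimental data.

\section{Preliminaries}
\label{preliminaries}

We shall use two standard facts. The first is a consequence of Euler's
theorem on digraphs, and the second can be found
in~\cite[Section~3.1]{GM09}.

\begin{lemma}
\label{euler}
A weakly connected digraph in which every vertex has equal in-degree and
out-degree is strongly connected.
\end{lemma}

\begin{lemma}
\label{generation}
The symmetric group on an $n$-element set and any self-map of this set
with an image of size $n-1$ generate the full transformation monoid.
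\end{lemma}

Throughout the paper, $n\ge3$ and the state set is $\Z_n$. Let $d$ be the
largest integer that is less than $n/2$ and coprime to $n$. Thus,
\[
2d=n-m,\quad\text{where}\quad
m=\begin{cases}
1&\text{if $n$ is odd},\\
2&\text{if } n\equiv0\pmod4,\\
4&\text{if } n\equiv2\pmod4.
\end{cases}
\]
Let $\rho$ be the inverse of $d$ modulo $n$. Our two reflections are
\[
\alpha\colon q\mapsto-1-\rho-q,\qquad\qquad \beta\colon q\mapsto-1-q.
\]
For odd $n$ we have $\rho=-2$, so that $q\alpha=1-q$.

There are four maps that preserve the set $\{-1,0\}$ and fix all other
states; we call them \emph{local}. They are the identity, the
transposition $\tau$ of $-1$ and $0$, the map $\sigma$ that sends both
these states to $0$, and the map $\omega$ that sends both to $-1$. An
automaton on $\Z_n$ is \emph{of dihedral type} if every letter $x$ acts as
a product $\pi_x\lambda_x$, where $\pi_x$ is $\alpha$, $\beta$ or the
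identity, and $\lambda_x$ is local. We regard these factorizations as
fixed.

All the computations we need are collected in the next lemma. Let $\|y\|$
denote the distance from an integer $y$ to the nearest multiple of $2n$,
and put
\[
N=\lfloor(n-1)^2/2\rfloor.
\]
Constants implied by the notation $O(1)$ are absolute.

\begin{lemma}
\label{sum}
Let $c,\eps_1,\dots,\eps_{n-1}\in\{0,1\}$. For $k=1,\dots,n-2$, put
\[
A_k=\|2kd+c-\eps_k-\eps_{k+1}\|,\qquad
B_k=\|2d+1-c+\eps_k-\eps_{k+1}\|,
\]
and $D_k=\min\{A_k,B_k\}$. Then $D_1+\dots+D_{n-2}$ is at least $N-2+c$
if $n\not\equiv2\pmod4$, and at least $N-O(1)$ otherwise.
\end{lemma}

\begin{proof}
Let $\varphi_k$ be the representative of $2kd$ modulo $2n$ in the interval
$(-n,n]$. As $k$ runs through $0,\dots,n-1$, the number $\varphi_k$ takes
every even value in this interval once. Since $\varphi_0=0$ and
$\varphi_1=-\varphi_{n-1}=n-m$, we get
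\begin{equation}
\label{phi}
\sum_{k=1}^{n-2}|\varphi_k|=\lfloor n^2/2\rfloor-n+m.
\end{equation}
Put $\eta_k=\eps_k+\eps_{k+1}-c$. Then
\begin{equation}
\label{basic}
|\eta_k|\le2-c,\qquad A_k=\|\varphi_k-\eta_k\|,\qquad B_k\ge n-m-c.
\end{equation}
Call an index $k\in\{1,\dots,n-2\}$ \emph{ordinary} if
$|\varphi_k|\le n-m-2$. As $|\varphi_k|\ge2$, for such an index
\eqref{basic} gives
\begin{equation}
\label{ordinary}
D_k=A_k=|\varphi_k|-\sgn(\varphi_k)\,\eta_k\le n-m-c.
\end{equation}
The index $1$ is not ordinary. Here $A_1=\varphi_1-\eta_1$, while
$B_1\ge\varphi_1$ if $c=0$ and $B_1=\varphi_1+\eps_1-\eps_2$ if $c=1$.
Hence
\begin{equation}
\label{first}
D_1\ge\varphi_1-1+c-\eps_2.
\end{equation}

Suppose that $n$ is odd. Then $\varphi_k=-k$ for even $k$ and
$\varphi_k=n-k$ for odd $k$, so all indices $2,\dots,n-2$ are ordinary.
Their number is even, whence
\[
\sum_{k=2}^{n-2}(D_k-|\varphi_k|)=\sum_{k=2}^{n-2}(-1)^k\eta_k
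=\eps_2-\eps_{n-1}.
\]
The sum \eqref{phi} equals $N$. Adding \eqref{first}, we obtain
\begin{equation}
\label{total}
\sum_{k=1}^{n-2}D_k\ge N-1+c-\eps_{n-1}\ge N-2+c.
\end{equation}

Next suppose that $n=2h$ with $h$ even. For odd $k$ we have
$\varphi_k=n-2k$. For even $k$ we have $\varphi_k=-2k$ if $k<h$ and
$\varphi_k=2n-2k$ if $k\ge h$. All indices except $1$ and $h$ are
ordinary, and \eqref{ordinary} yields
\[
\sum_{k=2}^{h-1}(D_k-|\varphi_k|)=\eps_2-\eps_h,\qquad
\sum_{k=h+1}^{n-2}(D_k-|\varphi_k|)=\eps_{h+1}-\eps_{n-1}.
\]
Further, $\varphi_h=n$, $A_h=n-|\eta_h|$ and
$B_h=n-1-c+\eps_h-\eps_{h+1}$. For both values of $c$ it follows that
\begin{equation}
\label{middle}
D_h\ge\varphi_h-2+\eps_h-\eps_{h+1}.
\end{equation}
Now the sum \eqref{phi} equals $N+2$. Adding \eqref{first},
\eqref{middle} and the two sums above, we arrive at \eqref{total} again.

Finally, let $n\equiv2\pmod4$. Call $k$ \emph{exceptional} if it is not
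ordinary or if $\varphi_k\in\{2,4\}$. There are at most $7$ exceptional
indices, and each satisfies $D_k\ge|\varphi_k|-5$ by \eqref{basic}. Since
$\varphi_{k+1}\equiv\varphi_k+n-4\pmod{2n}$, the numbers $\varphi_k$ and
$\varphi_{k+1}$ have opposite signs whenever $k$ is not exceptional. The
non-exceptional indices form at most $8$ runs of consecutive integers. On
each run the sum of the terms $\sgn(\varphi_k)\eta_k$ telescopes and has
absolute value at most $2$. The claim follows from \eqref{phi} and
\eqref{ordinary}. \qed
\end{proof}

\section{Walks on a cycle vs lengths of reset words}
\label{walks}

We refer to the elements of $\Z_{2n}$ as \emph{positions}. They form a
cycle in which the edge between $2i$ and $2i+1$ is labelled $\beta$, and
the edge between $2i+1$ and $2i+2$ is labelled $\alpha$. The distance
between positions $p$ and $p'$ is $\|p-p'\|$. To each position $p$ we
attach a permutation $\gamma_p$ of the states:
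\[
q\gamma_{2i}=q-i\rho,\qquad q\gamma_{2i+1}=-1-q+i\rho\qquad(i\in\Z_n).
\]
Direct substitution gives $\gamma_{2i}\beta=\gamma_{2i+1}$ and
$\gamma_{2i+1}\alpha=\gamma_{2i+2}$. Since $\alpha$ and $\beta$ are
involutions, crossing an edge in either direction multiplies the attached
permutation on the right by the label of the edge.

For $z\in\Z_n$, we say that the positions $2zd$ and $2zd+1$ \emph{face}
$z$. Every position faces exactly one $z$. As $d\rho\equiv1\pmod n$, we
have
\begin{equation}
\label{face}
\gamma_{2zd}\colon\ z-1\mapsto-1,\ \ z\mapsto0;\qquad
\gamma_{2zd+1}\colon\ z-1\mapsto0,\ \ z\mapsto-1.
\end{equation}

Take an automaton of dihedral type, a state $s$, and a word
$w=x_\ell\cdots x_2x_1$, whose letters we number from the right. The word
defines a walk $p_0,p_1,\dots,p_\ell$ on the cycle. We start at $p_0=0$.
At step $t$ we stay in place if $\pi_{x_t}$ is the identity, and otherwise
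cross the edge labelled $\pi_{x_t}$. In either case
$\gamma_{p_t}=\gamma_{p_{t-1}}\pi_{x_t}$. Put
\[
T_t=\{q\in\Z_n\mid q\gamma_{p_t}x_t\cdots x_1=s\}.
\]
Then $T_0=\{s\}$, and $w$ sends all states to $s$ if and only if
$T_\ell=\Z_n$. Since $\gamma_{p_t}x_t=\gamma_{p_{t-1}}\lambda_{x_t}$, we
have
\begin{equation}
\label{recursion}
T_t=\{q\mid q\mu_t\in T_{t-1}\},\quad\text{where}\quad
\mu_t=\gamma_{p_{t-1}}\lambda_{x_t}\gamma_{p_{t-1}}^{-1}.
\end{equation}
If $p_{t-1}$ faces $z$, then by \eqref{face} the map $\mu_t$ preserves
the set $\{z-1,z\}$ and fixes all other states.

The sets $T_t$ may shrink or fall apart, so we enclose them in growing
arcs. The \emph{arc} $[u,v)$ is the set of residues of $u,u+1,\dots,v-1$,
where $u<v\le u+n$. Its \emph{ends} are the residues of $u$ and $v$; they
are distinct unless the arc is all of $\Z_n$. Let $H_0=[s,s+1)$. Suppose
that $H_{t-1}=[u,v)\ne\Z_n$ and that $p_{t-1}$ faces $z$.
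\begin{itemize}
\item If $z\equiv u$ and $\mu_t$ sends $z-1$ to $z$, then step $t$ is a
\emph{left gain} at $z$, and $H_t=[u-1,v)$.
\item If $z\equiv v$ and $\mu_t$ sends $z$ to $z-1$, then step $t$ is a
\emph{right gain} at $z$, and $H_t=[u,v+1)$.
\end{itemize}
In all other cases, including $H_{t-1}=\Z_n$, we let $H_t=H_{t-1}$.

\begin{lemma}
\label{hull}
For every $t$ we have $T_t\subseteq H_t$. In particular, if $w$ sends all
states to $s$, then exactly $n-1$ steps are gains.
\end{lemma}

\begin{proof}
We induct on $t$. Let $q\in T_t\setminus H_{t-1}$. By \eqref{recursion}
and the induction hypothesis, $q\mu_t\in H_{t-1}$. Thus, $\mu_t$ moves
$q$, and $\{q,q\mu_t\}=\{z-1,z\}$, where $z$ is faced by $p_{t-1}$.
If $q=z-1$, step $t$ is a left gain; if $q=z$, it is a right gain. In both
cases $q\in H_t$. \qed
\end{proof}

Let $t_1<t_2<\cdots$ be the steps that are gains. Suppose that the $k$th
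gain is made at $z_k$, and denote the position $p_{t_k-1}$ from which it
starts by $P_k$. Define $\eps_k\in\{0,1\}$ by
\begin{equation}
\label{eps}
P_k=\begin{cases}
2z_kd+\eps_k&\text{for a left gain},\\
2z_kd+1-\eps_k&\text{for a right gain}.
\end{cases}
\end{equation}
Just before the $k$th gain the arc has $k$ states. Therefore, two
successive gains are related as in Table~\ref{successive}.

\begin{table}[hbt]
\extrarowheight=2pt
\centering
\caption{Displacement between two successive gains}\label{successive}
\begin{tabular}{|c|c||c|c|}
\hline
\ gain $k$\ &\ gain $k+1$\ &\ $z_{k+1}-z_k$\ &$P_{k+1}-P_k$\\
\hline
left&right&$k$&$2kd+1-\eps_k-\eps_{k+1}$\\
right&left&$-k$&\ $-(2kd+1-\eps_k-\eps_{k+1})$\ \\
left&left&$-1$&$-(2d+\eps_k-\eps_{k+1})$\\
right&right&$1$&$2d+\eps_k-\eps_{k+1}$\\
\hline
\end{tabular}
\end{table}

The table explains the choice of $d$. Moving the same end twice in a row
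forces the walk to travel about halfway round the cycle. Switching to the
other end costs about $\|2kd\|$ steps, which is about $n/2$ on average
over $k$.

\begin{proposition}
\label{general}
Let $\mathscr{A}$ be a synchronizing automaton of dihedral type with
$n\not\equiv2\pmod4$ states.

\emph{(a)} The reset threshold of $\mathscr{A}$ is at least
$\lfloor(n-1)^2/2\rfloor$.

\emph{(b)} If for every letter $x$ at least one of $\pi_x$, $\lambda_x$ is
the identity, then the reset threshold of $\mathscr{A}$ is at least
$\lfloor(n^2-3)/2\rfloor$.

\noindent For $n\equiv2\pmod4$, both bounds hold up to an additive term
$O(1)$.
\end{proposition}

\begin{proof}
Consider the walk defined by a reset word of length $\ell$. It has $n-1$
gains by Lemma~\ref{hull}. Apply Lemma~\ref{sum} with $c=1$ to the numbers
$\eps_k$ from \eqref{eps}. According to Table~\ref{successive},
$\|P_{k+1}-P_k\|$ is $A_k$ or $B_k$. Each step changes the position by at
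most $1$, so $t_{k+1}-t_k\ge D_k$. For $n\not\equiv2\pmod4$ this gives
\[
\ell\ge t_{n-1}\ge1+\sum_{k=1}^{n-2}D_k\ge N.
\]

Under the hypothesis of (b), the walk stays in place at every gain. Hence
$t_{k+1}-t_k\ge D_k+1$, and
\[
\ell\ge(n-1)+\sum_{k=1}^{n-2}D_k\ge N+n-2=\lfloor(n^2-3)/2\rfloor.
\]
For $n\equiv2\pmod4$, use the other estimate of Lemma~\ref{sum}. \qed
\end{proof}

\section{Some series of slowly synchronizing automata}
\label{series}

Our first series has two letters. Let $\mathscr{M}_n$ be the automaton on
$\Z_n$ in which $a$ acts as $\alpha\omega$ and $b$ acts as $\beta\sigma$.
For odd $n$ this means that
\[
qa=\begin{cases}
1-q&\text{if } q\ne1,\\
-1&\text{if } q=1;
\end{cases}\qquad
qb=\begin{cases}
-1-q&\text{if } q\ne0,\\
0&\text{if } q=0.
\end{cases}
\]
The transition digraph is then a triangle with two paths attached to it,
as in Fig.\,\ref{fig:m7}.

\begin{figure}[ht]
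\centering
\begin{tikzpicture}[>=latex,auto,
  st/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[st] (q0) at (0,1.5) {$0$};
\node[st] (q6) at (-1,0) {$6$};
\node[st] (q1) at (1,0) {$1$};
\node[st] (q2) at (-2.8,0) {$2$};
\node[st] (q4) at (-4.6,0) {$4$};
\node[st] (q5) at (2.8,0) {$5$};
\node[st] (q3) at (4.6,0) {$3$};
\path[->]
 (q6) edge node {$b$} (q0)
 (q0) edge node {$a$} (q1)
 (q1) edge node {$a$} (q6)
 (q6) edge[bend left=18] node {$a$} (q2)
 (q2) edge[bend left=18] node {$a$} (q6)
 (q2) edge[bend left=18] node {$b$} (q4)
 (q4) edge[bend left=18] node {$b$} (q2)
 (q1) edge[bend left=18] node {$b$} (q5)
 (q5) edge[bend left=18] node {$b$} (q1)
 (q5) edge[bend left=18] node {$a$} (q3)
 (q3) edge[bend left=18] node {$a$} (q5)
 (q0) edge[loop above] node {$b$} (q0)
 (q4) edge[loop above] node {$a$} (q4)
 (q3) edge[loop above] node {$b$} (q3);
\end{tikzpicture}
\caption{The automaton $\mathscr{M}_7$}\label{fig:m7}
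\end{figure}

\begin{theorem}
\label{thm:eulerian}
The automaton $\mathscr{M}_n$ is Eulerian and synchronizing. Its reset
threshold equals $\lfloor(n^2-5)/2\rfloor$ if $n\not\equiv2\pmod4$, and is
at least $n^2/2-O(1)$ if $n\equiv2\pmod4$.
\end{theorem}

\begin{proof}
We begin by describing the gains. Let the current position face $z$. By
\eqref{face}, the letters have the following effect.
\[
\extrarowheight=2pt
\begin{array}{|c|c||c|c|}
\hline
\ \text{position}\ &\ \text{letter}\ &\ \text{the state moved by }\mu_t\ &
\ \text{next position}\ \\
\hline
2zd&b&z-1\mapsto z&2zd+1\\
2zd&a&z\mapsto z-1&2zd-1\\
2zd+1&a&z-1\mapsto z&2zd+2\\
2zd+1&b&z\mapsto z-1&2zd\\
\hline
\end{array}
\]
Thus, from every position the two letters lead to its two neighbours. If
the position faces an end of the current arc and this arc is not $\Z_n$,
then exactly one of the letters makes a gain. A left gain increases the
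position by $1$, and a right gain decreases it by $1$.

Consequently, the $k$th gain ends at $P_k+1$ if it is a left gain and at
$P_k-1$ if it is a right gain. Table~\ref{successive} now shows that
\begin{equation}
\label{travel}
\|P_{k+1}-p_{t_k}\|=\begin{cases}
A_k&\text{if gains $k$ and $k+1$ are on opposite sides},\\
B_k&\text{if they are on the same side},
\end{cases}
\end{equation}
where $A_k$ and $B_k$ are as in Lemma~\ref{sum} with $c=0$.

Let $w$ be any reset word. It has $n-1$ gains by Lemma~\ref{hull}, and
\eqref{travel} implies $t_{k+1}-t_k\ge D_k+1$. Hence
\begin{equation}
\label{lower}
|w|\ge(n-1)+\sum_{k=1}^{n-2}D_k.
\end{equation}
By Lemma~\ref{sum}, the right-hand side is at least
$N+n-3=\lfloor(n^2-5)/2\rfloor$ if $n\not\equiv2\pmod4$, and at least
$n^2/2-O(1)$ otherwise.

Now we construct a reset word from right to left. Take $s=-1$ and
$x_1=a$. The first step is a right gain at $0$, with $\eps_1=1$. As long
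as the arc is not $\Z_n$, we walk by a shortest route to a nearest
position that faces one of its ends, and apply the letter that makes a
gain there. If both ends are equally near, we choose the end that was not
moved by the previous gain.

We claim that $T_t=H_t$ throughout. A step that is not a gain starts at a
position facing some $z$ that is not an end of the arc. The states $z-1$
and $z$ then lie both inside or both outside the arc, so $T_t=T_{t-1}$ by
\eqref{recursion}. At a gain, $\mu_t$ moves only the state that is being
added, and sends it into the arc. This proves the claim, and so the word
obtained is a reset word.

In particular, the transition digraph is weakly connected. The state $-1$
has two preimages under $a$ and none under $b$, the state $0$ has two
under $b$ and none under $a$, and every other state has one under each
letter. By Lemma~\ref{euler}, $\mathscr{M}_n$ is Eulerian.

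It remains to find the length of our word for $n\not\equiv2\pmod4$. We use
the notation from the proof of Lemma~\ref{sum}. After the $k$th gain, the
distances to the two positions facing the opposite end are the values of
$A_k$ for $\eps_{k+1}=0,1$. The distances to the two positions facing the
end just moved are the corresponding values of $B_k$. We check by
induction on $k$ that no value of $A_k$ exceeds a value of $B_k$. Whenever
this holds, the walk goes to the opposite end, and it has $\eps_{k+1}=1$
exactly when $\varphi_k>0$.

For ordinary $k$, the comparison follows from \eqref{basic} and
\eqref{ordinary}. For $k=1$ we have $\eps_1=1$, so $A_1\le n-m-1<B_1$.
The only other index is $h=n/2$, when $4$ divides $n$. Here
$\varphi_{h-1}=2$ gives $\eps_h=1$, whence $A_h\le n-1\le B_h$.

Thus, our word turns \eqref{lower} into an equality. Since $\eps_1=1$,
equality holds in \eqref{first}. If $4$ divides $n$, then $\eps_h=1$ gives
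equality in \eqref{middle}. Finally, $\varphi_{n-2}=2m>0$, so
$\eps_{n-1}=1$. Both inequalities in \eqref{total} are therefore
equalities, and the length of the word is $N+n-3$. \qed
\end{proof}

For odd $n$, the reset word built in the proof is
\[
\bigl(a^2(ba)^{(n-1)/2}\bigr)^{(n-3)/2}\,a^2(ba)^{(n-3)/2}.
\]

The automaton with the four letters $\alpha,\beta,\sigma,\omega$ is also
Eulerian, and it is synchronizing because its transition monoid contains
that of $\mathscr{M}_n$. For $n\equiv1\pmod4$, renaming each state $q$ as
$-q$ turns it into the automaton of Szyku\l{}a and Vorel~\cite{SV16}.
Proposition~\ref{general}(b) recovers their lower bound and gives the
bound $\lfloor(n^2-3)/2\rfloor$ for all $n\not\equiv2\pmod4$.

Proposition~\ref{general} does not require the letters to respect the
cyclic order of the states. We may therefore use the transposition $\tau$,
and this is enough to produce all permutations. Exactly one of the
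permutations $\beta$ and $\beta\tau$ is odd. Let $\mathscr{F}_n$ be the
automaton whose three letters act as this odd permutation, as
$\alpha\tau$, and as $\omega$. Let $\mathscr{G}_n$ be the automaton whose
four letters act as $\alpha$, $\beta$, $\tau$ and $\omega$.

\begin{theorem}
\label{thm:full}
The transition monoid of each of the automata $\mathscr{F}_n$ and
$\mathscr{G}_n$ is the full transformation monoid. If
$n\not\equiv2\pmod4$, their reset thresholds are at least
$\lfloor(n-1)^2/2\rfloor$ and $\lfloor(n^2-3)/2\rfloor$ respectively. If
$n\equiv2\pmod4$, these bounds hold up to an additive term $O(1)$.
\end{theorem}

\begin{proof}
Put $f=\alpha\tau$, let $g$ be the odd permutation among $\beta$ and
$\beta\tau$, and let $G$ be the group generated by $f$ and $g$. As $G$ is
finite, it lies in the transition monoids of both automata. We show that
$G$ is the symmetric group.

Denote by $\tau_z$ the transposition of $z-1$ and $z$, so that
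$\tau=\tau_0$. Then
\[
\beta\tau_z\beta=\tau_{-z},\qquad\alpha\tau_z\alpha=\tau_{-\rho-z}.
\]
Let $Z$ be the set of all $z\in\Z_n$ such that $\tau_0\tau_z\in G$, or
equivalently, $\tau_z\tau_0\in G$. Clearly, $0\in Z$. Take any $z\in Z$.
The conjugate $g^{-1}\tau_0\tau_zg$ equals $\tau_0\tau_{-z}$ if $g=\beta$,
and $\tau_{-z}\tau_0$ if $g=\beta\tau$. Hence $-z\in Z$. Further,
$f^2=\tau_{-\rho}\tau_0$, and so $G$ contains
\[
f^2\cdot f^{-1}\tau_0\tau_zf
=\tau_{-\rho}\tau_0\cdot\tau_0\tau_{-\rho}\tau_{-\rho-z}\tau_0
=\tau_{-\rho-z}\tau_0.
\]
Hence $-\rho-z\in Z$. It follows that $Z$ is closed under adding $\rho$.
Since $\rho$ is coprime to $n$, we have $Z=\Z_n$.

Thus, $G$ contains every product $\tau_y\tau_z$. The transpositions
$\tau_z$ generate the symmetric group, so these products generate the
alternating group. As $g$ is odd, $G$ is the symmetric group, and
Lemma~\ref{generation} applied to $\omega$ proves the first assertion. In
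particular, both automata are synchronizing.

Both are of dihedral type, and $\mathscr{G}_n$ satisfies the hypothesis of
Proposition~\ref{general}(b). That proposition gives the lower bounds.
\qed
\end{proof}

Together with the upper bound from~\cite{GGGJV}, Theorem~\ref{thm:full}
shows that the largest reset threshold of a three-letter automaton with
the full transformation monoid has order $n^2$. The reset threshold of
$\mathscr{G}_n$ exceeds $n(n-1)/2$ for every $n\ge5$ with
$n\not\equiv2\pmod4$, and for all sufficiently large $n$ of the remaining
form.

\section{Comparison with experiments}
\label{experiments}

Szyku\l{}a and Vorel~\cite{SV16} searched through all two-letter Eulerian
automata with at most $11$ states. They report that the bound $(n^2-5)/2$,
which must be rounded down for even $n$, is met for $n=5,7,8,9,11$ and is
not met for $n=6,10$. This agrees with the distinction between residues
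modulo $4$ in Theorem~\ref{thm:eulerian}. Table~\ref{data} lists the
values.

\begin{table}[hbt]
\extrarowheight=2pt
\centering
\caption{Reset thresholds of two-letter Eulerian automata}\label{data}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
\ Number of states&5&7&8&9&11\\
\hline
\ Gusev's series~\cite{Gu13}&7&16&--&29&46\\
\hline
\ The series $\mathscr{M}_n$&\ 10\ &\ 22\ &\ 29\ &\ 38\ &\ 58\ \\
\hline
\ Exhaustive search~\cite{SV16}\ &10&22&29&38&58\\
\hline
\end{tabular}
\end{table}

For $n=5,7,9,11$, the search found Martyugin's automaton to be the only
one with this reset threshold~\cite{SV16,Vo25}. For these $n$, therefore,
$\mathscr{M}_n$ is his automaton up to renaming states and letters. We
have not had access to his general definition, so we neither claim that
the series $\mathscr{M}_n$ is new nor assert that the two series coincide
for all $n$. What Theorem~\ref{thm:eulerian} supplies is a proof that the
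value he predicted is attained for every odd $n$. The conjecture
from~\cite{SV16} that no two-letter Eulerian automaton exceeds this value
is not settled here.

For three letters generating the full transformation monoid, the search
in~\cite{GGGJV} gave the maxima $14$, $19$ and $27$ for $n=5,6,7$. These
are larger than $\lfloor(n-1)^2/2\rfloor$. So while
Theorem~\ref{thm:full} determines the order of growth, the exact maximum
and the coefficient of $n^2$ remain to be found.

\end{document}
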